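\documentclass[12pt,reqno]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cg}{\mathcal G}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\iso}{\mathbb I}
\newcommand{\two}{\mathbf 2}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\qCat}{\mathbf{qCat}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\lali}{\mathbf{Rari}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\isf}{{\twoheadrightarrow}}
\newcommand{\x}{\times}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ev}{ev}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
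\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{examples}[proposition]{Examples}

\begin{document}

\title{Accessible $\infty$-cosmoi and filtered colimits of isofibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Lack defined accessible $\infty$-cosmoi by three axioms, and
used all three to prove their main stability theorem. We show that the
third axiom, on homotopy colimits, follows from the other two; this
settles a problem which they left open. More generally, an
$\infty$-cosmos is accessible as soon as it is a full subcategory of an
accessible simplicial category, closed under cosmological limits and
$\lambda$-filtered colimits, and its isofibrations are closed under
$\lambda$-filtered colimits. We thereby obtain the stability theorem
under a necessary and sufficient hypothesis, and with a sharp index for
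the filtered colimits involved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\infty$-cosmoi of Riehl and Verity \cite{RV} are simplicially
enriched categories with a class of isofibrations and a supply of
limits. Their axioms provide no colimits, but homotopy colimits and
homotopical left adjoints become available in the presence of
accessibility \cite{BLV}. To make this widely applicable, Bourke and Lack
\cite{BL} called an $\infty$-cosmos $\ck$ \emph{accessible} when
\begin{enumerate}
\item[(A1)] $\ck$ is accessible as a simplicially enriched category;
\item[(A2)] the category $\ck^\isf_0$ of isofibrations is accessible,
  and accessibly embedded in the category $\ck^\two_0$ of arrows;
\item[(A3)] for some regular cardinal $\lambda$, the $\lambda$-filtered
  colimits in $\ck$ exist and are homotopy colimits.
\end{enumerate}
Their central result \cite[Theorem~5.7]{BL} says that if $\ck$ is
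accessible, then so are the $\infty$-cosmos $\lali(\ck)$ of left adjoint
left inverses and its embedding in $\ck^\isf$. From it they deduce the
accessibility of the $\infty$-cosmoi of $\infty$-categories with limits,
of cartesian fibrations, and of two-sided fibrations.

Axiom (A3) was included for the sake of that theorem
\cite[Remark~3.2]{BL}. Whether it could be replaced by accessibility of
the class of equivalences is posed as an open problem in
\cite[Remark~6.5]{BL}. We shall see that it can simply be deleted.
Moreover, the requirements in (A1) and (A2) that objects and isofibrations
be filtered colimits of small ones follow from closure conditions.

\begin{definition}\label{defn:closed}
Let $\lambda$ be a regular cardinal. An $\infty$-cosmos $\ck$ is
\emph{$\lambda$-closed} if
\begin{enumerate}
\item $\ck$ has $\lambda$-filtered colimits, and the isofibrations are
  closed under them in $\ck^\two$;
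\item there is a fully faithful simplicial functor from $\ck$ to some
  $\lambda$-accessible simplicially enriched category, preserving
  cosmological limits and $\lambda$-filtered colimits.
\end{enumerate}
\end{definition}

Condition (2) is automatic if $\ck$ is itself $\lambda$-accessible.
Neither condition mentions equivalences.

\begin{theorem}\label{thm:main}
An $\infty$-cosmos is accessible if and only if it is $\lambda$-closed
for some $\lambda$. In a $\lambda$-closed $\infty$-cosmos, the trivial
fibrations and the equivalences are closed under $\lambda$-filtered
colimits, and $\lambda$-filtered colimits are homotopy colimits.
\end{theorem}

The stability theorem then takes the following form.

\begin{theorem}\label{thm:lali}
If $\ck$ is $\lambda$-closed, then $\lali(\ck)$ is an accessible
$\infty$-cosmos. It is closed in $\ck^\isf$ under $\lambda$-filtered
colimits, and these are homotopy colimits in $\lali(\ck)$.

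Conversely, let $\ck$ be any $\infty$-cosmos for which $\lali(\ck)$ is
accessible and the domain and codomain functors $\lali(\ck)\to\ck$
preserve sufficiently filtered colimits. Then $\ck$ is $\lambda$-closed
for some $\lambda$.
\end{theorem}

In both theorems the statements about $\lambda$-filtered colimits hold
for the given $\lambda$, which may be $\aleph_0$, and this index cannot
be lowered. No large cardinal axiom is used.

The closest earlier result is \cite[Theorem~5.5]{BL2}. It concerns
$\infty$-cosmoi which are $2$-categories and satisfy (A1), and trades
(A3) for accessibility conditions on classes of maps such as the
equivalences. Our Proposition~\ref{prop:hocolim} carries that exchange
over to all $\infty$-cosmoi. The further step, that closure of the
isofibrations forces closure of the equivalences, is
Theorem~\ref{thm:TF}. For combinatorial model categories, closure of the
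weak equivalences under sufficiently filtered colimits is obtained from a
set of generating cofibrations \cite[Proposition~7.3]{Dugger}; see also
\cite{RR}. Here no such set is given, and we produce the small
cofibrations by means of reduced products. This is in the spirit of the
theorem that a cotorsion pair whose right class is closed under direct
limits is of countable type \cite{SS,Saroch}, and the resulting families
of subobjects resemble those in Hill's lemma from module theory.

Theorem~\ref{thm:main} is also a reflection theorem. Ad\'amek and
Rosick\'y \cite{AR89} proved that a full subcategory of a locally
presentable category, closed under limits and $\lambda$-filtered
colimits, is locally presentable, and Ragimov and Schlank \cite{RS}
proved the same for $\infty$-categories. We take from these papers the
strategy of working with pure subobjects. Neither theorem suffices here:
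an $\infty$-cosmos need not have equalizers, and its accessibility
concerns objects up to isomorphism rather than up to equivalence.

The paper is arranged as follows. Section~\ref{sect:prelim} collects
background. Section~\ref{sect:TF} contains the lifting lemma on which the
paper rests, and applies it to trivial fibrations and equivalences.
Section~\ref{sect:hocolim} deals with (A3), and Section~\ref{sect:acc}
with (A1) and (A2). We prove Theorem~\ref{thm:lali} in
Section~\ref{sect:lali}. Section~\ref{sect:apps} gives applications, and
examples which show that the hypotheses are needed.

\section{Preliminaries}\label{sect:prelim}

\subsection{Quasicategories}

We write $\iso$ for the nerve of the free-living isomorphism; a
\emph{homotopy} is always parametrized by $\iso$. The largest Kan complex
in a quasicategory $A$ is its \emph{core} $A^\simeq$. An isofibration of
quasicategories induces a Kan fibration of cores. Since
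$\Delta[1]\to\iso$ is anodyne, it follows that passage to cores commutes
with limits of countable towers of isofibrations.

\subsection{$\infty$-cosmoi}

We follow the terminology of \cite{RV,BL}. The \emph{cosmological limits}
are products, powers $A^U$ by simplicial sets, pullbacks of
isofibrations, and limits of countable towers of isofibrations. A
subscript $0$ denotes the underlying ordinary category. We use the
following facts from \cite[Section~1.2]{RV}.

An isofibration $p\colon E\to B$ is a trivial fibration just when each
$\ck(Y,p)$ is a trivial fibration of simplicial sets. It then has a
section $s$, and there is a homotopy from $sp$ to $1$ over $B$. The
Leibniz power of a trivial fibration by a monomorphism is a trivial
fibration, as is the Leibniz power of an isofibration by a trivial
cofibration of the Joyal model structure. The equivalences are the
homotopy equivalences, so simplicial functors preserve them.

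For $f\colon A\to B$ put $Nf=A\x_BB^\iso$. Then $f$ factorizes
functorially as $A\to Nf\to B$, where the first map is a section of the
trivial fibration $Nf\to A$. The second map is an isofibration, and is a
trivial fibration just when $f$ is an equivalence.

\subsection{Homotopy colimits}\label{sect:Q}

Colimits in a simplicially enriched category are meant in the enriched
sense. For a small category $\cc$, choose a pointwise trivial fibration
$Q\to\Delta1$ in $[\cc\op,\SSet]$ with $Q$ flexible, and so projectively
cofibrant. Write $\{Q,W\}=[\cc\op,\SSet](Q,W)$. The colimit of
$S\colon\cc\to\ck$ is a \emph{homotopy colimit} if
\begin{equation}\label{eq:hocolim}
\rho_A\colon\ck(\colim S,A)\longrightarrow\{Q,\ck(S-,A)\}
\end{equation}
is an equivalence of quasicategories for every $A\in\ck$.

\subsection{Accessible categories}

Our reference is \cite{AR}. By \cite[Proposition~2.4]{BL}, a simplicially
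enriched category with powers is accessible just when its underlying
category and the functors $(-)^{\Delta[n]}$ are accessible. For the
underlying category we use a standard criterion.

\begin{lemma}\label{lem:cofinal}
Let $\ca$ be a full subcategory of a locally $\mu$-presentable category,
closed under $\mu$-filtered colimits. Suppose that each map from a
$\mu$-presentable object to an object of $\ca$ factorizes through a
$\mu$-presentable object lying in $\ca$. Then each object of $\ca$ is a
$\mu$-filtered colimit of such objects, and $\ca$ is $\mu$-accessible.
\end{lemma}

\begin{proof}
If every object of a $\mu$-filtered category maps to an object of a given
full subcategory, that subcategory is $\mu$-filtered and cofinal. Apply
this to the canonical diagram of $\mu$-presentable objects.
\end{proof}

\subsection{$\lambda$-closed $\infty$-cosmoi}\label{sect:P}

Let $\ck$ be $\lambda$-closed. Compose the functor of
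Definition~\ref{defn:closed}(2) with the restricted Yoneda embedding
determined by the $\lambda$-presentable objects of its codomain. This
lets us regard $\ck$ as a full subcategory of
\[ \cp=[\cg\op,\SSet] \]
for a small simplicial category $\cg$, closed under isomorphisms,
cosmological limits and $\lambda$-filtered colimits. In particular $\ck$
is closed under retracts. Since $\cp$ is locally finitely presentable,
$\ck$ is $\kappa$-closed for every regular $\kappa\ge\lambda$.

The copower $X\x U$ of $X\in\cp$ by a simplicial set is formed pointwise.
The category $\cp_0$ is the category of set-valued presheaves on its
small full subcategory $\cs$ of objects $\cg(-,G)\x\Delta[n]$. When we
speak of elements and representables, we refer to this description.

\begin{examples}\label{ex:closed}
(a) Every accessible $\infty$-cosmos is $\lambda$-closed for some
$\lambda$: there are arbitrarily large $\lambda$ for which it is
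$\lambda$-accessible and its isofibrations are closed under
$\lambda$-filtered colimits \cite[Remark~3.3]{BL}.

(b) Given Condition (1), Condition (2) holds whenever $\ck$ has a small
dense subcategory of $\lambda$-presentable objects, both notions being
taken in the enriched sense. Use the restricted Yoneda embedding.

(c) The inclusion in $\SSet$ shows that $\qCat$ is $\aleph_0$-closed.
\end{examples}

\section{Trivial fibrations and equivalences}\label{sect:TF}

In this section $\ck\subseteq\cp$ is $\lambda$-closed.

Let $Y\in\ck$, and let $H$ be the underlying graph of its category of
elements. Each vertex $h$ gives a representable $G_h$, each edge
$e\colon h\to h'$ gives a map $G_e\colon G_h\to G_{h'}$, and $Y$ is the
colimit of this diagram. A \emph{cell} is a vertex or an edge, and a
subgraph is \emph{$\lambda$-small} if it has fewer than $\lambda$ cells.

Write $Y_D$ for the colimit in $\cp$ of the restriction of the diagram to
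a subgraph $D$. Then $Y_{D\cup F}$ is the pushout of $Y_D$ and $Y_F$
under $Y_{D\cap F}$, and $D\mapsto Y_D$ sends directed unions to
colimits. If $D$ is $\lambda$-small then $Y_D$ is $\lambda$-presentable.
For $D\subseteq F$ and a map $f$ with domain $Y_F$, we write $f|_D$ for
its composite with $Y_D\to Y_F$.

Given a function $\beta$ assigning to each cell $h$ a subgraph $\beta(h)$
containing $h$, put $\beta D=\bigcup_{h\in D}\beta(h)$. Call $D$
\emph{closed} if $\beta D=D$. Unions and intersections of closed
subgraphs are closed.

\begin{lemma}\label{lem:key}
There is such a function $\beta$, with $\lambda$-small values, which has
the following property. Let $D\subseteq D'$ and $F\subseteq F'$ be
subgraphs with $\beta D\subseteq F$ and $\beta D'\subseteq F'$. Then for
every commutative diagram of solid arrows
\[ \xymatrix@C3pc{
Y_D \ar[r] \ar[d] & Y_F \ar[r]^f \ar[d] & E \ar[d]^p \\
Y_{D'} \ar[r] \ar@{.>}[urr]^(.3){w} & Y_{F'} \ar[r]_g & B } \]
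with $p$ a trivial fibration of $\ck$, there is a $w$ with $w|_D=f|_D$
and $pw=g|_{D'}$.
\end{lemma}

\begin{proof}
Consider quadruples $t=(D,D',F,F')$ of subgraphs with
$D\subseteq D'\cap F$ and $D'\cup F\subseteq F'$. Let $T$ be the set of
those for which some diagram as above has no filler. For each $t\in T$
choose such a diagram, with maps $f_t$, $g_t$ and $p_t\colon E_t\to B_t$.
Choose also a section $s_t$ of $p_t$, and a homotopy $k_t$ from $s_tp_t$
to $1$ over $B_t$. We shall combine all these diagrams into a single
lifting problem.

For a $\lambda$-small subgraph $c$, define an isofibration
$q_{c,t}\colon R_{c,t}\to S_{c,t}$ by
\[ q_{c,t}=\begin{cases}
1\colon E_t\to E_t & \text{if } c\subseteq F,\\
p_t\colon E_t\to B_t & \text{if } c\subseteq F' \text{ but } c\not\subseteq F,\\
1\to1 & \text{otherwise.}
\end{cases} \]
The maps $E_t\to B_t\to1$ make this functorial in $c$. Let
$q_c\colon R_c\to S_c$ be the product over all $t\in T$. The
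$\lambda$-small subgraphs form a $\lambda$-directed poset, so the colimit
$q\colon R\to S$ of the $q_c$ is an isofibration of $\ck$.

Define $u_c\colon Y_c\to S_c$ to have $t$-component $f_t|_c$ in the first
case and $g_t|_c$ in the second. Define $a_c\colon Y_c\to R_c$ to have
$t$-component $s_tg_t|_c$ in both cases. There is a homotopy
$Y_c\x\iso\to S_c$ from $q_ca_c$ to $u_c$, whose $t$-component is
$k_tf_t|_c$ in the first case and is constant otherwise. All this is
natural in $c$; for the homotopy, this is because $k_t$ lies over $B_t$.
In the colimit we obtain $u\colon Y\to S$ and $a\colon Y\to R$, with a
homotopy from $qa$ to $u$. Since $\ck(Y,q)$ is an isofibration, there is
a $v\colon Y\to R$ with $qv=u$.

We use $v$ to define $\beta$. For a vertex $h$, the object $G_h$ is
finitely presentable. So there are a $\lambda$-small $\beta(h)$
containing $h$ and a map $v_h\colon G_h\to R_{\beta(h)}$ which represents
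$v|_{\{h\}}$ and satisfies
\begin{equation}\label{eq:vh}
q_{\beta(h)}v_h=u_{\beta(h)}|_{\{h\}}.
\end{equation}
For an edge $e\colon h\to h'$, choose a $\lambda$-small $\beta(e)$
containing $e$, $\beta(h)$ and $\beta(h')$, such that $v_h$ and
$v_{h'}G_e$ become equal in $R_{\beta(e)}$.

Suppose that some $t=(D,D',F,F')\in T$ had $\beta D\subseteq F$ and
$\beta D'\subseteq F'$. Then $R_{\beta(h),t}=E_t$ for every cell $h$ of
$D'$. Hence the $t$-components of the $v_h$ form a cocone on $D'$, and
define a map $w\colon Y_{D'}\to E_t$. The $t$-component of \eqref{eq:vh}
says that on $G_h$ we have $w=f_t$ if $\beta(h)\subseteq F$, and
$p_tw=g_t$ otherwise. In either case $p_tw=g_t$ on $G_h$, and the first
case applies to all vertices of $D$. Thus $w$ is a filler for the chosen
diagram, a contradiction.
\end{proof}

\begin{theorem}\label{thm:TF}
In a $\lambda$-closed $\infty$-cosmos, the trivial fibrations and the
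equivalences are closed under $\lambda$-filtered colimits.
\end{theorem}

\begin{proof}
Let $p\colon E\to B$ be a $\lambda$-filtered colimit of trivial
fibrations $p_i$; it is an isofibration. We first show that every
$g\colon Y\to B$ in $\ck$ lifts along $p$.

Take $\beta$ as in Lemma~\ref{lem:key}. The conclusion of that lemma
holds for $p$ whenever $F'$ is $\lambda$-small, since then the right-hand
square factorizes through some $p_i$. By a \emph{lift on $D$} we mean a
map $Y_D\to E$ over $g|_D$. By Zorn's lemma there is a maximal pair
consisting of a closed subgraph $D$ and a lift $f$ on $D$.

Suppose that some cell $h$ is not in $D$. Put $F_0=F_1=\emptyset$,
$F_2=\beta(h)$, and $F_{n+1}=\beta F_n$ for $n\ge2$. These subgraphs are
$\lambda$-small, and $\beta F_n\subseteq F_{n+1}$ for all $n$. We
construct lifts $f_n$ on $F_{n+1}$ such that $f_n$ agrees with $f$ on
$D\cap F_{n+1}$, and $f_{n+1}$ agrees with $f_n$ on $F_n$. There is a
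unique choice of $f_0$. Given $f_n$, glue it to $f$ to obtain a lift on
$(D\cap F_{n+3})\cup F_{n+1}$. Then $f_{n+1}$ is the filler provided for
the quadruple
\[ \bigl((D\cap F_{n+2})\cup F_n,\quad F_{n+2},\quad
   (D\cap F_{n+3})\cup F_{n+1},\quad F_{n+3}\bigr). \]
The maps $f_n|_{F_n}$ define a lift on the closed subgraph
$F=\bigcup_nF_n$, which agrees with $f$ on $D\cap F$. So $f$ extends to
$D\cup F$, contrary to maximality. Hence $D=H$, and $g$ lifts.

Pullbacks and powers by finite simplicial sets commute with filtered
colimits in $\cp$. Therefore the Leibniz power of $p$ by
$\partial\Delta[n]\to\Delta[n]$ is again a $\lambda$-filtered colimit of
trivial fibrations, and what we have just proved applies to it. This says
that $\ck(Y,p)$ has the right lifting property with respect to
$\partial\Delta[n]\to\Delta[n]$, for all $Y$ and $n$. So $p$ is a trivial
fibration.

Now let $f\colon A\to B$ be a $\lambda$-filtered colimit of equivalences
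$f_i$, and let $M=\colim_iNf_i$. By the first part, $M\to A$ and $M\to B$
are trivial fibrations. Since $f$ is a section of the former followed by
the latter, it is an equivalence.
\end{proof}

\section{Homotopy colimits}\label{sect:hocolim}

The next result needs no size hypothesis on the $\infty$-cosmos.

\begin{proposition}\label{prop:hocolim}
Let $\cc$ be a small filtered category, and $\ck$ an $\infty$-cosmos with
colimits of shape $\cc$. If the equivalences are closed under these
colimits, then they are homotopy colimits.
\end{proposition}

\begin{proof}
Fix $S\colon\cc\to\ck$, and write $\rho\colon\Phi\to\Psi$ for the map
\eqref{eq:hocolim} between simplicial functors $\ck\to\qCat$. Given
$A\in\ck$, define $T\colon\cc\to\ck$ by $Tc=A^{Qc}$, and let
$L=\colim T$. Each $Qc$ is a contractible Kan complex, so each diagonal
$A\to Tc$ is an equivalence. Hence so is their colimit $j\colon A\to L$.

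We have $\Psi A\cong[\cc,\ck](S,T)$, and so passage to colimits defines
the middle map in
\[ \xymatrix{ \Phi A \ar[r]^{\rho_A} & \Psi A \ar[r]^{\gamma} &
   \Phi L \ar[r]^{\rho_L} & \Psi L. } \]
The composite $\gamma\rho_A$ is the equivalence $\Phi j$. We shall show
that $\rho_L\gamma$ is homotopic to the equivalence $\Psi j$. Then
$\rho_A$ is an equivalence by the 2-out-of-6 property.

Define a weight $M\colon\cc\op\to\SSet$ by
\[ Mc=\colim_{d\in\cc}\,(Qc)^{Qd}. \]
The maps $(Qc)^{Qd}\to\ck(Tc,Td)\to\ck(Tc,L)$ induce a natural map
$M\to\ck(T-,L)$. Together with composition in $\ck$, this gives
\[ m\colon\{Q,M\}\x[\cc,\ck](S,T)\longrightarrow
   \{Q,\ck(S-,L)\}=\Psi L. \]
There are two evident vertices of $\{Q,M\}$. The first, $a$, sends a
simplex of $Qc$ to the corresponding constant function, and
$m(a,-)=\Psi j$. For the second, note that the classes of the identities
of the $Qc$ form a natural map $\Delta1\to M$: for $c\to c'$ in $\cc$,
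the maps $Qc'\to Qc$ and $1_{Qc}$ represent the same vertex of $Mc$. Let
$b$ be the composite $Q\to\Delta1\to M$. Then $m(b,-)=\rho_L\gamma$.

Each $Mc$ is a filtered colimit of contractible Kan complexes, and so is
one itself. As $Q$ is cofibrant, $\{Q,M\}$ is a contractible Kan complex.
A map $\iso\to\{Q,M\}$ joining $a$ to $b$ now gives the homotopy.
\end{proof}

With Theorem~\ref{thm:TF}, this proves the second sentence of
Theorem~\ref{thm:main}. In particular we have:

\begin{corollary}\label{cor:redundant}
Axioms {\rm(A1)} and {\rm(A2)} imply {\rm(A3)}. Hence the alternative
definition proposed in \cite[Remark~6.5]{BL} is equivalent to the
original one.
\end{corollary}

\begin{proof}
Under (A1) and (A2) there is a $\lambda$ for which $\ck$ is
$\lambda$-accessible and its isofibrations are closed under
$\lambda$-filtered colimits. Then $\ck$ is $\lambda$-closed, and (A3)
follows. The alternative definition includes (A1) and (A2), and is
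implied by the original one by \cite[Proposition~6.4]{BL}.
\end{proof}

\section{Accessibility}\label{sect:acc}

Again let $\ck\subseteq\cp$ be $\lambda$-closed. Fix an uncountable
regular $\kappa\ge\lambda$ which exceeds the number of morphisms of
$\cs$, and put $\theta=2^\kappa$ and $\mu=\theta^+$. Call an object of
$\cp$ \emph{small} if it has fewer than $\kappa$ elements; equivalently,
if it is $\kappa$-presentable in $\cp_0$. The $\mu$-presentable objects
are those with at most $\theta$ elements. If $G$ is small and $U$ is a
countable simplicial set, then $G\x U$ is small.

\subsection{Closed and pure subobjects}

Call a map in $\cp_0$ a \emph{cofibration} if it has the left lifting
property with respect to the trivial fibrations of $\ck$. If $G\to G'$ is
a cofibration and $E\to B$ is an isofibration of $\ck$, then
\[ \cp(G',E)\longrightarrow\cp(G,E)\x_{\cp(G,B)}\cp(G',B) \]
is a fibration in the Joyal model structure, by adjointness and the
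properties of Leibniz powers. In particular, for cofibrant $G$ the
functor $\cp(G,-)$ takes objects and isofibrations of $\ck$ to
quasicategories and isofibrations.

Let $Y\in\ck$, with a function $\beta$ as in Lemma~\ref{lem:key}. A
subobject $X\subseteq Y$ in $\cp$ is $Y_D$ for its own graph of elements
$D$, and we call $X$ \emph{closed} if $D$ is closed. Unions and
intersections of closed subobjects are closed. Every element lies in a
small closed subobject: apply $\beta$ and generate a subobject
alternately, countably many times. By Lemma~\ref{lem:key} with $F=D$ and
$F'=D'$, every inclusion between closed subobjects is a cofibration. In
particular, closed subobjects are cofibrant.

Call $X\subseteq Y$ \emph{pure} if for each small $Z\subseteq Y$ there is
a map $r_Z\colon Z\to X$ which is the identity on $Z\cap X$. In that
case, given $W\to W'$ with $W'$ small, any map $W\to X$ which extends to
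$W'\to Y$ also extends to $W'\to X$.

\begin{lemma}\label{lem:LS}
Any set of at most $\theta$ elements of $Y\in\ck$ lies in a closed pure
subobject with at most $\theta$ elements.
\end{lemma}

\begin{proof}
We build a continuous chain $(X_\alpha)_{\alpha<\kappa}$ of closed
subobjects with at most $\theta$ elements, where $X_0$ contains the given
set. Regard two small subobjects of $Y$ as equivalent over $X_\alpha$ if
they have the same intersection with $X_\alpha$ and are isomorphic under
that intersection. Since $\theta^{<\kappa}=\theta$, there are at most
$\theta$ classes. Let $X_{\alpha+1}$ contain $X_\alpha$ and a member of
each class. The union $X$ of the chain is pure, because for each small
$Z$ we have $Z\cap X=Z\cap X_\alpha$ for some $\alpha$.
\end{proof}

\begin{lemma}\label{lem:pure}
Let $X$ be a pure subobject of $Y\in\ck$, and let $G$ be small and
cofibrant.
\begin{enumerate}[\rm(a)]
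\item $\cp(G,X)$ is a quasicategory, and each cofibration $G\to G'$ with
  $G'$ small induces an isofibration $\cp(G',X)\to\cp(G,X)$.
\item The inclusion $\cp(G,X)\to\cp(G,Y)$ reflects invertibility of
  edges. The induced map of cores is injective on $\pi_0$ and on all
  homotopy groups.
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion asks for an extension of a map into $X$ to a small object,
given one into $Y$. In (a) we extend to $G\x U$ or $G'\x U$, with $U$ a
simplex or $\iso$. In (b) we extend along the product of $G$ with
$\Delta[1]\to\iso$, with $\{0,1\}\to\iso$, or with
$\partial\Delta[k]\to\Delta[k]$ for $k\ge2$.
\end{proof}

Say that a pure subobject $X$ of $Y\in\ck$ is \emph{acyclic} if
$\cp(G,X)^\simeq\to\cp(G,Y)^\simeq$ is a weak homotopy equivalence for
every small cofibrant $G$.

\begin{proposition}\label{prop:retract}
A closed acyclic pure subobject $X$ of $Y\in\ck$ is a retract of $Y$, and
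so lies in $\ck$.
\end{proposition}

\begin{proof}
Consider pairs consisting of a closed $Z$ with $X\subseteq Z\subseteq Y$,
and a homotopy $Z\x\iso\to Y$, constant on $X$, from the inclusion to a
map with values in $X$. By Zorn's lemma there is a maximal pair, and it
suffices to show that it has $Z=Y$. If not, choose a small closed
$G'\not\subseteq Z$ and put $G=G'\cap Z$. Then $G\to G'$ is a cofibration
between small cofibrant objects. In the square
\[ \xymatrix{
U'=\cp(G',X)^\simeq \ar[r] \ar[d] & V'=\cp(G',Y)^\simeq \ar[d] \\
U=\cp(G,X)^\simeq \ar[r] & V=\cp(G,Y)^\simeq } \]
the verticals are Kan fibrations and the horizontals are weak
equivalences. Consider the induced map of path spaces
\[ (V')^\iso\x_{V'}U'\longrightarrow V'\x_V(V^\iso\x_VU). \]
It is a Kan fibration, being a pullback of the Leibniz power of $V'\to V$
by $\{0,1\}\to\iso$, followed by a pullback of $U'\to U$. It is a weak
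equivalence, since both sides project to $V'$ by trivial fibrations. So
it is surjective on vertices. Thus the given homotopy on $G$ extends to a
homotopy on $G'$ from the inclusion to a map with values in $X$. Gluing
gives a homotopy on $Z\cup G'$, contrary to maximality.
\end{proof}

\subsection{Making a pure subobject acyclic}

The following plays the role of closure under pure subobjects in
\cite{AR89,RS}. We use a tower of homotopy equalizers of maps into
reduced powers.

\begin{proposition}\label{prop:tower}
The inclusion of a pure subobject $X$ in $Y\in\ck$ factorizes as
$X\to Y'\to Y$, where $Y'\in\ck$ and $X$ is an acyclic pure subobject of
$Y'$.
\end{proposition}

\begin{proof}
In any factorization $X\to Y'\to Y$ of the inclusion, the first map is
again the inclusion of a pure subobject. We construct a tower of
isofibrations $\cdots\to Y_1\to Y_0=Y$ in $\ck$, under $X$, such that
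\begin{itemize}
\item[($*$)] if $W\subseteq W'$ are small and $y\colon W'\to Y_{n+1}$
  sends $W$ into $X$, then the composite $y'\colon W'\to Y_n$ is
  homotopic, relative to $W$, to a map with values in $X$.
\end{itemize}

Suppose that $i\colon X\to Y_n$ has been constructed. Letting $Z$ and
$Z'$ range over the small subobjects of $Y_n$, define
\[ LA=\colim_Z\prod_{Z'\supseteq Z}A \qquad (A\in\cp), \]
and let $j_A\colon A\to LA$ be the diagonal. The colimit is
$\kappa$-filtered, so $LY_n\in\ck$. The maps
$Z\to\prod_{Z'\supseteq Z}X$ whose components are the restrictions of the
$r_{Z'}$ induce $\varphi\colon Y_n\to LX$ with $\varphi i=j_X$. Form the
pullback
\[ \xymatrix@C4pc{
Y_{n+1} \ar[r] \ar@{->>}[d] & (LY_n)^\iso \ar@{->>}[d] \\
Y_n \ar[r]_-{(j_{Y_n},\,Li\circ\varphi)} & LY_n\x LY_n. } \]
The two components of the lower map agree on $X$, so the constant
homotopy gives a map $X\to Y_{n+1}$ over $i$.

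A map $y$ as in ($*$) provides a homotopy $W'\x\iso\to LY_n$ from
$j_{Y_n}y'$ to $Li\circ\varphi y'$, constant on $W$. By smallness, this
homotopy and the map $\varphi y'\colon W'\to LX$ are defined at some
stage $Z$ of the colimits. After enlarging $Z$, the equations which
specify the ends of the homotopy, and its constancy on $W$, hold at that
stage. Projecting to any one factor of the product proves ($*$).

Let $Y'=\lim_nY_n$, which is in $\ck$. For a small cofibrant $G$, put
$U=\cp(G,X)^\simeq$ and $V_n=\cp(G,Y_n)^\simeq$. The $V_n$ form a tower
of Kan fibrations with limit $V=\cp(G,Y')^\simeq$. Take homotopy groups
at any vertex of $U$. By Lemma~\ref{lem:pure}(b), each
$\pi_kU\to\pi_kV_n$ is injective. Its image contains, and so equals, the
image of $\pi_kV_{n+1}\to\pi_kV_n$. For $k=0$ this follows from ($*$)
with $W$ empty and $W'=G$. For $k\ge1$ take $W=G\x\{0\}$ and
$W'=G\x\partial\Delta[k+1]$; the resulting sphere in $\cp(G,X)$ lies in
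$U$ by Lemma~\ref{lem:pure}(b).

Thus for $k\ge0$ the tower $(\pi_kV_n)_n$ satisfies the Mittag-Leffler
condition and has limit $\pi_kU$. In the Milnor sequence
\cite[Theorem~IX.3.1]{BK}
\[ *\to{\lim}^1\,\pi_{k+1}V_n\to\pi_kV\to\lim\pi_kV_n\to* \]
the first term is therefore trivial, at every base point in $U$. Since
each element of $\lim\pi_0V_n$ is represented by such a base point,
$U\to V$ is bijective on $\pi_0$ as well as on all homotopy groups.
\end{proof}

\begin{proposition}\label{prop:A1}
Every map from a $\mu$-presentable object of $\cp_0$ to an object of
$\ck$ factorizes through a $\mu$-presentable object lying in $\ck$.
Consequently $\ck$ satisfies {\rm(A1)}.
\end{proposition}

\begin{proof}
Let $W\to Y$ be such a map. By Lemma~\ref{lem:LS}, its image lies in a
pure $X\subseteq Y$ with at most $\theta$ elements. Take $X\to Y'\to Y$
as in Proposition~\ref{prop:tower}, and then a closed pure
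$X'\subseteq Y'$ which contains $X$ and has at most $\theta$ elements.
For small cofibrant $G$, the composite
\[ \cp(G,X)^\simeq\to\cp(G,X')^\simeq\to\cp(G,Y')^\simeq \]
is a weak equivalence, while the second map is injective on $\pi_0$ and
on all homotopy groups. So the second map is a weak equivalence too.
Hence $X'\in\ck$ by Proposition~\ref{prop:retract}, and $W\to Y$
factorizes through $X'$.

By Lemma~\ref{lem:cofinal}, $\ck_0$ is $\mu$-accessible. The functors
$(-)^{\Delta[n]}$ preserve $\lambda$-filtered colimits in $\ck$ since
they do so in $\cp$, and (A1) follows.
\end{proof}

\subsection{Isofibrations}

For $2$-categories, the property in the next lemma is normality of an
isofibration, which is studied in \cite[Sections~3 and~5]{BL2}.

\begin{lemma}\label{lem:normal}
Each isofibration $p\colon A\to B$ of $\ck$ is a retract in $\ck^\two_0$
of the isofibration $Np\to B$.
\end{lemma}

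\begin{proof}
Let $w\colon A^\iso\to Np$ be the Leibniz power of $p$ by
$\{0\}\to\iso$, which is a trivial fibration. Let
$\delta\colon A\to A^\iso$ be the diagonal, let $d=w\delta$, and let
$r\colon Np\to A$ be the projection, so that $rd=1$. It suffices to find
a section $\sigma$ of $w$ with $\sigma d=\delta$, for then $\ev_1\sigma$
is a retraction of $d$ over $B$.

Choose a regular $\nu\ge\lambda$ for which $A$ is $\nu$-presentable in
$\cp_0$. For $\alpha<\nu$ consider the trivial fibration
\[ 1\x w^\alpha\colon E_\alpha=A\x(A^\iso)^\alpha\longrightarrow
   C_\alpha=A\x(Np)^\alpha. \]
These form a chain, in which new coordinates are filled by applying
$\delta$ or $d$ to the coordinate in $A$. By Theorem~\ref{thm:TF} the
colimit $E\to C$ is a trivial fibration, and so has a section $s$. Write
$\iota\colon A=C_0\to C$ for the coprojection. Then $s\iota$ factorizes
through some $E_\alpha$, and its coordinate in $A$ is the identity. If
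$\pi\colon E\to A^\iso$ is the coordinate indexed by $\alpha$, it follows
that $\pi s\iota=\delta$.

Let $k\colon Np\to C_{\alpha+1}\to C$ have coordinate $r$ in $A$, the
identity at $\alpha$, and $dr$ at each smaller index. Then $kd=\iota$,
and $\sigma=\pi sk$ satisfies $w\sigma=1$ and $\sigma d=\delta$.
\end{proof}

\begin{proposition}\label{prop:A2}
$\ck$ satisfies {\rm(A2)}.
\end{proposition}

\begin{proof}
The hypothesis of Lemma~\ref{lem:cofinal} holds for
$\ck^\two_0\subseteq\cp^\two_0$. Indeed, given a map from a
$\mu$-presentable arrow $W_0\to W_1$ to an arrow $A\to B$ of $\ck$, use
Proposition~\ref{prop:A1} to factorize $W_0\to A$ through some $A'$, and
then to factorize $A'+_{W_0}W_1\to B$. So an isofibration
$p\colon A\to B$ is a $\mu$-filtered colimit of $\mu$-presentable arrows
$f_i\colon A_i\to B_i$ of $\ck$.

As $\iso$ is countable and $\theta^{\aleph_0}=\theta$, each $Nf_i$ has at
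most $\theta$ elements, and $Np\to B$ is the colimit of the isofibrations
$Nf_i\to B_i$. Hence each map from a $\mu$-presentable arrow to $Np\to B$
factorizes through a $\mu$-presentable isofibration. By
Lemma~\ref{lem:normal} the same is true of maps to $p$. Now apply
Lemma~\ref{lem:cofinal} to $\ck^\isf_0\subseteq\cp^\two_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second sentence follows from Theorem~\ref{thm:TF} and
Proposition~\ref{prop:hocolim}. With Propositions~\ref{prop:A1}
and~\ref{prop:A2}, it shows that a $\lambda$-closed $\infty$-cosmos is
accessible. The converse is Example~\ref{ex:closed}(a).
\end{proof}

\section{Left adjoint left inverses}\label{sect:lali}

A morphism $p$ of an $\infty$-cosmos is a \emph{lali} if, in the homotopy
$2$-category, it has a right adjoint $u$ with invertible counit. A
commutative square $p\to p'$ between lalis is a \emph{morphism of lalis}
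if its mate is invertible. If $f$ is its component between the domains
and $\eta'$ is the unit for $p'$, this says that $\eta'fu$ is invertible.
The isofibrations which are lalis, with these morphisms, form a
cosmologically embedded $\infty$-cosmos $\lali(\ck)\to\ck^\isf$
\cite[Proposition~6.3.10]{RV}. In particular it is closed under flexible
limits, its inclusion is full on positive-dimensional arrows, and its
equivalences are the pointwise ones.

We need two further facts. First, if $p$ is a lali then so is each
$\ck(Y,p)$, and both maps $Y'\to Y$ and morphisms of lalis $p\to p'$
induce morphisms of lalis \cite[Proposition~5.1]{BL}. Second, for an
isofibration $p$ of quasicategories, call a vertex of its domain
\emph{universal} if every lifting problem for
$\partial\Delta[n]\to\Delta[n]$ against $p$, with $n\ge1$ and with this
as last vertex, has a solution. By \cite[Proposition~5.5]{BL} and its
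proof, $p$ is a lali just when each vertex of the codomain has a
universal lift. The universal vertices are then those at which the unit
is invertible, and the morphisms of lalis are the squares which preserve
them. A universal vertex is terminal in its fibre, so an edge between
universal vertices lying over an identity is invertible.

It follows that $\lali(\qCat)$ is closed in $\qCat^\isf$ under filtered
colimits. Indeed, the lifting problems above are finite, so the
coprojections preserve universal vertices. Hence the colimit is a lali,
and each of its universal vertices is isomorphic to the image of one from
some stage.

\begin{proposition}\label{prop:lali}
If $\ck$ is $\lambda$-closed, then $\lali(\ck)$ is closed in $\ck^\isf$
under $\lambda$-filtered colimits.
\end{proposition}

\begin{proof}
Let $\cc$ be small and $\lambda$-filtered, and let $p\colon E\to B$ be a
map of diagrams $\cc\to\ck$ which defines a diagram in $\lali(\ck)$. We
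denote colimits by a subscript $\infty$ and coprojections by $\iota_c$.
Choose a right adjoint $u_c$ of each $p_c$ with identity counit
\cite[Lemma~3.6.9]{RV}, and take $Q$ as in Section~\ref{sect:Q}.

For diagrams $Y,Z\colon\cc\to\ck$, put
\[ W(Y,Z)(c)=\colim_d\ck(Y_c,Z_d), \qquad
   \Omega(Y,Z)=\{Q,W(Y,Z)\}. \]
By the facts above, $W(Y,p)$ is a diagram in $\lali(\qCat)$. Hence
$\Omega(Y,p)$ is a lali. The maps induced by natural transformations
$Y'\to Y$ are morphisms of lalis, as are the projections
$\ev_x\colon\Omega(Y,p)\to W(Y,p)(c)$ at vertices $x$ of $Qc$.

In the diagram
\[ \Omega(Y,Z)\longrightarrow\{Q,\ck(Y-,Z_\infty)\}
   \longleftarrow\ck(Y_\infty,Z_\infty) \]
the right-hand map is an equivalence, by Theorem~\ref{thm:main}. We
obtain a functor $\Theta$ from the homotopy category of $\Omega(Y,Z)$ to
that of $\ck(Y_\infty,Z_\infty)$. Up to isomorphism, $\Theta$ is natural
in $Y$ and $Z$, and $\Theta(-)\iota_c$ is $\ev_x$ followed by
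$W(Y,Z)(c)\to\ck(Y_c,Z_\infty)$. A natural transformation
$f\colon Y\to Z$ gives a vertex $[f]$ of $\Omega(Y,Z)$, with
$\Theta[f]\cong f_\infty$.

Choose a universal $s\in\Omega(B,E)$ over $[1_B]$. Then
$sp\in\Omega(E,E)$ is universal over $[p]$, so there is an edge
$\zeta\colon[1_E]\to sp$ over the identity of $[p]$. Applying $\Theta$
gives a map $u\colon B_\infty\to E_\infty$, an isomorphism
$p_\infty u\cong1$, and a $2$-cell $\eta\colon1\Rightarrow up_\infty$
with $p_\infty\eta$ invertible.

Precomposing $\ev_x\zeta$ with $u_c$ gives an edge of $W(B,E)(c)$ from
$u_c$ to $\ev_xs$. It joins universal vertices and lies over an identity,
so it is invertible. Consequently $\eta\iota_cu_c$ is invertible and
$\iota_cu_c\cong u\iota_c$. Hence $\eta u\iota_c$ is invertible for every
$c$.

Now the $\iota_c$ jointly reflect invertibility of $2$-cells between maps
$B_\infty\to A$. Since $B_\infty$ is a homotopy colimit, it is enough to
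see that an edge of $\{Q,V\}$, where $V=\ck(B-,A)$, is invertible if all
its projections are. Such an edge is a map from $Q$ to the full
subdiagram of $V^{\Delta[1]}$ on the invertible edges. The map from
$V^\iso$ to this subdiagram is a pointwise trivial fibration, so the edge
lifts to a map $Q\to V^\iso$, as required.

Thus $\eta u$ is invertible. Both triangle composites formed from $\eta$
and $p_\infty u\cong1$ are then invertible, so $p_\infty\dashv u$ with
unit $\eta$ and an invertible counit \cite[Lemma~2.1.11]{RV}. So the
isofibration $p_\infty$ is a lali. The coprojections are morphisms of
lalis, since each $\eta\iota_cu_c$ is invertible.

Finally, suppose that a square $p_\infty\to p'$, with upper component
$f$, restricts to a morphism of lalis on each $p_c$. Then each
$\eta'f\iota_cu_c$ is invertible, hence so is each $\eta'fu\iota_c$, and
hence so is $\eta'fu$. So the square is a morphism of lalis. By fullness
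on positive-dimensional arrows, $p_\infty$ is the enriched colimit in
$\lali(\ck)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lali}]
If $\ck$ is $\lambda$-closed, it is accessible by Theorem~\ref{thm:main},
and so $\lali(\ck)$ is accessible by \cite[Theorem~5.7]{BL}. Closure
under $\lambda$-filtered colimits is Proposition~\ref{prop:lali}. Both
these colimits and the equivalences of $\lali(\ck)$ are pointwise, so the
colimits are homotopy colimits by Theorem~\ref{thm:TF} and
Proposition~\ref{prop:hocolim}.

For the converse, choose $\lambda$ such that $\lali(\ck)$ is
$\lambda$-accessible, its isofibrations are closed under
$\lambda$-filtered colimits, and the domain and codomain functors
preserve these colimits. The functor $\ck\to\lali(\ck)$ sending $A$ to
$1_A$ is fully faithful, preserves cosmological limits, and preserves and
reflects isofibrations. Its essential image consists of the isomorphisms,
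and so is closed under $\lambda$-filtered colimits. Therefore $\ck$ is
$\lambda$-closed.
\end{proof}

\section{Applications and counterexamples}\label{sect:apps}

\subsection{Further stability properties}

By Theorem~\ref{thm:main}, all the stability results of \cite{BL} apply
to $\lambda$-closed $\infty$-cosmoi. For the principal examples we can
also keep track of the index.

\begin{corollary}
Let $\ck$ be $\lambda$-closed and let $J$ be a $\lambda$-presentable
simplicial set. The $\infty$-cosmos $\ck_{\top,J}$ of $\infty$-categories
with $J$-shaped limits and the $\infty$-cosmos $\Cart(\ck)$ of cartesian
fibrations are accessible. They are closed under $\lambda$-filtered
colimits in $\ck$ and in $\ck^\isf$ respectively.
\end{corollary}

\begin{proof}
Accessibility follows from Theorem~\ref{thm:main} and
\cite[Theorems~7.1 and~7.3]{BL}. As recalled there, the two inclusions
are pullbacks of $\lali(\ck)\to\ck^\isf$ along the functors
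\[ A\mapsto(A^{J^\triangleleft}\to A^J), \qquad
   (E\to B)\mapsto(E^{\Delta[1]}\to B^{\Delta[1]}\x_BE). \]
These preserve $\lambda$-filtered colimits, because the limits involved
commute with such colimits in $\cp$. Apply Proposition~\ref{prop:lali}.
\end{proof}

For full embeddings we can remove from \cite[Proposition~4.8]{BL} the
assumption that the domain is an accessible category.

\begin{corollary}
Let $\ck$ be an accessible $\infty$-cosmos and $\cl\to\ck$ a full
cosmological embedding. If $\cl$ is closed in $\ck$ under
$\lambda$-filtered colimits for some $\lambda$, then $\cl$ is an
accessible $\infty$-cosmos.
\end{corollary}

\begin{proof}
After enlarging $\lambda$ as in Example~\ref{ex:closed}(a), the inclusion
in $\ck$ shows that $\cl$ is $\lambda$-closed.
\end{proof}

\subsection{The role of the hypotheses}

Let $\ca$ be a locally finitely presentable category. Enrich it by
replacing each hom-set with the nerve of the indiscrete category on that
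set. Its limits and colimits are then enriched ones, and the power $A^U$
is the product of copies of $A$ indexed by the vertices of $U$. Take as
isofibrations the representable ones: those $p\colon E\to B$ such that,
for each $X$, either there is no map $X\to E$ or every map $X\to B$ lifts
along $p$. This gives an $\infty$-cosmos $\ca_{\mathrm{ind}}$ which
satisfies (A1), and satisfies Definition~\ref{defn:closed}(2) for every
$\lambda$.

Suppose that every object in a diagram $S$ maps to $A$, but $\colim S$
does not. Then the domain of \eqref{eq:hocolim} is empty and its codomain
is contractible, so $\colim S$ is not a homotopy colimit.

\begin{example}
Axiom (A1) alone does not imply (A3). Let $\ca$ be the category of sets
with a binary relation, and let $K_\nu$ be the complete loopless graph on
$\nu$ vertices. For any regular $\lambda$, the graph $K_{\lambda^+}$ is
the $\lambda$-filtered colimit of its subgraphs with fewer than $\lambda$
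vertices. Each of these maps to $K_\lambda$, but $K_{\lambda^+}$ does
not.
\end{example}

\begin{example}
Axioms (A1) and (A3) do not imply (A2). Let $\ca$ be the category of
abelian groups. All homs of $\ca_{\mathrm{ind}}$ are contractible, so
(A3) holds. The isofibrations are the split epimorphisms, and these are
not closed under $\lambda$-filtered colimits for any $\lambda$; compare
\cite{Rosicky}. To see this, take $\lambda$ uncountable and a reduced
$\ell$-group $A$ with $\ell^\lambda A\ne0$, for a prime $\ell$. Let $A_c$
range over its subgroups of cardinality less than $\lambda$. The split
epimorphisms $\bigoplus_{A_d\subseteq A_c}A_d\to A_c$ have colimit
$\bigoplus_dA_d\to A$. This does not split, since $\ell^\lambda A_d=0$
for all $d$.
\end{example}

\begin{example}
The index in Theorems~\ref{thm:main} and~\ref{thm:lali} cannot be
lowered. Given regular cardinals $\nu<\lambda$, let $\Gamma$ be the free
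group on $\nu$ generators, and let $\ca$ be the category of
$\Gamma$-sets. A map $E\to B$ is an isofibration just when, for each
subgroup $\Lambda$, the set $E^\Lambda$ of fixed points is empty or maps
onto $B^\Lambda$. Fixed points commute with $\lambda$-filtered colimits,
so $\ca_{\mathrm{ind}}$ is $\lambda$-closed.

The terminal object is the $\nu$-filtered colimit of the orbits
$\Gamma/\Lambda$, where $\Lambda$ has fewer than $\nu$ generators. Each
of these maps to their coproduct $A$, which has no fixed point. So this
colimit is not a homotopy colimit. Moreover, the trivial fibrations
$A\x\Gamma/\Lambda\to\Gamma/\Lambda$ have colimit $A\to1$, which is not
even a lali.
\end{example}

\begin{example}
Condition (2) of Definition~\ref{defn:closed} cannot be weakened to the
existence of a strong generator of presentable objects. Consider sets
with an idempotent binary operation for each ordinal, such that all but a
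set of the operations are the first projection. They form a category with
limits and filtered colimits, computed on underlying sets. With discrete
homs, and with all maps as isofibrations, this is an $\infty$-cosmos
satisfying Condition (1) for every $\lambda$. The one-element algebra is
a finitely presentable strong generator. But for any set of objects there
is an ordinal beyond which all their operations are projections, and the
same ordinal serves for all their filtered colimits. So the category is
not accessible.
\end{example}

\end{document}
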